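\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\renewcommand{\l}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\Rm}{\mathrm{R}}
\newcommand{\Pp}{\mathrm{P}_+}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\tp}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\al}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
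\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Minimal denominators of relative extremal projectors via Hasse diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathfrak{l}$ be a standard Levi subalgebra of a complex reductive Lie algebra $\mathfrak{g}$.
We prove the conjecture of Conley and Sepanski on the denominator of the relative extremal projector, for all $\mathfrak{g}$ and $\mathfrak{l}$.
We evaluate the projector by finite sums over routes in Hasse diagrams and locate the poles of these sums.
This leads to three formulas with the least possible denominator: a series, a finite product extending the Asherova--Smirnov--Tolstoy factorization,
and an infinite product with numerators in the centralizer $U(\mathfrak{g})^{\mathfrak{l}}$.
For $\mathfrak{g}=\mathfrak{so}(5)$ and $\mathfrak{l}$ a long root $\mathfrak{gl}(2)$, we show that the numerators of such an infinite product cannot all be taken from the algebra generated by the centers of $U(\mathfrak{g})$ and $U(\mathfrak{l})$.
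\end{abstract}

\noindent
{\small \underline{Key words}: relative extremal projectors, Levi subalgebras, Hasse diagrams.}
\\
{\small \underline{AMS classification codes}: 17B10, 17B20, 17B35.}

\section{Introduction}
Extremal projectors of semi-simple Lie algebras were found by Asherova, Smirnov and Tolstoy \cite{AST}, and Zhelobenko built on them the theory of step algebras \cite{Zh1}.
They also occur in connection with dynamical Weyl groups \cite{EV} and dynamical twists \cite{K}.

Conley and Sepanski \cite{CS1} attached a relative extremal projector $\wp$ to every standard Levi subalgebra $\l$ of a reductive Lie algebra $\g=\uu^-\op\l\op\uu^+$.
It commutes with $\l$ and projects a generic highest weight module onto its $\uu^+$-invariants along the image of $\uu^-$.
One expresses $\wp$ through elements of $U(\g)^\l$ divided by central elements of $U(\l)$, and the denominators decide to which modules a formula applies.
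It was shown in \cite{CS2} that the total denominator of any formula for $\wp$ is divisible by
\begin{equation}
\label{D}
D=\prod_{k=1}^\infty\ \prod_{\al\in \Rm_\uu}\bigl(\al^\vee+\langle\rho,\al^\vee\rangle+k\bigr).
\end{equation}
Here $\Rm_\uu$ is the set of roots of $\uu^+$, and the inner product is viewed as a central element of $U(\l)$ through the Harish-Chandra isomorphism.
Conjecture 1 of \cite{CS2}, repeated as Conjecture 1 of \cite{CS3}, says that some formula for $\wp$ has total denominator exactly $D$.

If $\l$ is the Cartan subalgebra, the conjecture follows from the product formula of \cite{AST}.
It was proved in \cite{CS2} for $\g$ of type $A$ or $B$ when the simple roots of $\l$ form a segment containing an end of the Dynkin diagram, the short end in type $B$.
The paper \cite{CS3} proposed to approach it through a relative version of the formula of \cite{AST}.
Such a version was shown to exist, non-constructively, for $\mathfrak{sl}(4)$ and for all but one Levi subalgebra of $\mathfrak{sl}(5)$, and the question of its factors and their denominators was raised.
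For $\mathfrak{so}(5)$ with a long root $\mathfrak{gl}(2)$, the authors of \cite{CS3} expected that no product built from the centers of $U(\g)$ and $U(\l)$ attains $D$.
Recently Hartwig \cite{H} obtained an explicit summation formula for $\wp$ for all $\g$ and $\l$.
Its individual terms do not commute with $\l$ in general, and they have poles away from the zeros of $D$.

We prove the conjecture for all $\g$ and $\l$, and in three forms.
Theorem \ref{thm-series} gives a series with total denominator $D$.
Theorem \ref{thm-finite} is the relative Asherova--Smirnov--Tolstoy formula, with explicit factors.
Theorem \ref{thm-infinite} presents $\wp$ as an infinite product of finite expressions whose denominators multiply to $D$; unlike the finite product, it is a proper factorization even when $\l$ is maximal.
Finally, Theorem \ref{thm-so5} confirms the expectation about $\mathfrak{so}(5)$.

Our starting point is an idea of Mudrov and Stukopin \cite{MS}, which goes back to \cite{NM,M1}.
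On a vector generating a finite dimensional module over the positive nilpotent subalgebra, the extremal projector reduces to a finite sum over routes in the Hasse diagram of that module.
A route contributes entries of a Lax matrix and one Cartan denominator for each node after the first.
We take irreducible $\l$-modules for the nodes and replace the Cartan denominators with matrices over $U(\l)$.
The resulting formula is verified with the Casimir element, as in the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR,K,H}; see \cite{EE} for dynamical twists over a non-abelian base.
The diagram of $U(\uu^+)$ yields the series and the factors of the finite product.
Diagrams of finite dimensional $\g$-modules yield a difference equation for shifted projectors, and its iteration is the infinite product.

\section{Levi subalgebra basics}
Throughout the paper, $\g=\n^-\op\h\op\n^+$ is a finite dimensional complex reductive Lie algebra, $\Rm^+$ is its set of positive roots, and $\rho$ is their half-sum.
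The coroot of $\al$ is $\al^\vee\in\h$.
We fix a non-degenerate invariant symmetric form on $\g$ that is positive definite on the real span of the roots, and root vectors $e_\al\in\n^+$, $f_\al\in\n^-$ with $(e_\al,f_\al)=1$.
The comultiplication and antipode of $U(\g)$ are $\Delta$ and $\gamma$.
We write $\La(V)$ for the set of weights of $V$.

Elements of $U(\h)$ are regarded as polynomials on $\h^*$. For a rational function $c$ on $\h^*$ and $\xi\in\h^*$ we put $c^\xi(\mu)=c(\mu+\xi)$.
Two families of polynomials will occur as denominators:
$$
\dt_{\al,k}(\mu)=\langle\mu+\rho,\al^\vee\rangle+k,
\qquad
\eta_\nu(\mu)=(\mu+\rho,\nu)+\tfrac12(\nu,\nu).
$$
\begin{lemma}
\label{linear}
The polynomials $\dt_{\al,k}$ with $\al\in\Rm^+$, $k\geqslant1$ are pairwise non-proportional.
For a non-zero element $\nu$ of the root lattice, $\eta_\nu$ is proportional to $\dt_{\al,k}$ only if $\nu=k\al$.
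\end{lemma}
\begin{proof}
Distinct positive coroots are not proportional, which gives the first assertion.
In the second, comparison of linear parts forces $\nu=s\al$, and $\eta_{s\al}=\frac{s}{2}(\al,\al)\dt_{\al,s}$.
\end{proof}

Let $\l\supset\h$ be a standard Levi subalgebra with positive roots $\Rm^+_\l$, Weyl group $W_\l$ and center $\cc$.
Put $\l^\pm=\l\cap\n^\pm$ and $\Rm_\uu=\Rm^+\setminus\Rm^+_\l$, and let $\uu^\pm\subset\n^\pm$ be spanned by the root vectors with roots in $\pm\Rm_\uu$.
The level $|\nu|$ of an element of the root lattice is the sum of its coefficients at the simple roots outside $\l$.
A vector is called singular if it is killed by $\n^+$, and $\l$-singular if it is killed by $\l^+$.

Denote by $Z$ the center of $U(\l)$. An element $z\in Z$ acts on $\l$-singular vectors of weight $\mu$ by a scalar $z(\mu)$.
This identifies $Z$ with the algebra of polynomials on $\h^*$ invariant under the action $\mu\mapsto w(\mu+\rho)-\rho$ of $W_\l$, because $W_\l$ fixes $\rho-\rho_\l$.
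Under this action, $W_\l$ permutes the $\dt_{\al,k}$ and the $\eta_\nu$ as it permutes the indices $\al$ and $\nu$.
The algebra $Z$ is a polynomial ring. We write $\hat Z$ for its field of fractions and put $\hat U(\l)=U(\l)\tp_Z\hat Z$.

\begin{thm}[Kostant, Duflo; {\cite[8.2.4, 8.4.3]{Dix}}]
\label{KD}
The algebra $U(\l)$ is a free $Z$-module.
The annihilator in $U(\l)$ of the Verma module $M_\l(\mu)$ of highest weight $\mu\in\h^*$ is generated by the elements $z\in Z$ with $z(\mu)=0$.
\end{thm}

One half of the quadratic Casimir element of $\g$ has the form
\begin{equation}
\label{Casimir}
C=C_0+\sum_{\al\in\Rm_\uu}f_\al e_\al,\qquad C_0\in Z,\qquad C_0(\mu)=\tfrac12(\mu,\mu+2\rho).
\end{equation}
Note that $C_0^\nu-C_0=\eta_\nu$. If $\{x_b\}$ and $\{x^b\}$ are dual bases of $\l$, then $C_0-\frac12\sum_b x_bx^b\in\cc$.

Characters of $\l$ are identified with the weights $\tau\in\h^*$ that vanish on the coroots of $\l$.
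Such a $\tau$ defines an automorphism $u\mapsto u^\tau$ of $\hat U(\l)$, given by $x\mapsto x+\tau(x)$ on $\l$.
It commutes with the adjoint action and agrees on $Z$ with the shift introduced above.
Let $\Pp$ be the set of characters with $\langle\tau,\al^\vee\rangle\in\Z_{\geqslant0}$ for all $\al\in\Rm^+$.
For $\tau\in\Pp$ we denote by $V_\tau$ the finite dimensional irreducible $\g$-module with highest vector $v_\tau$ of weight $\tau$.
The functional $v_\tau^*$ equals $1$ on $v_\tau$ and vanishes on the other weight spaces.
Each of $v_\tau$ and $v^*_\tau$ spans a one-dimensional $\l$-module.

\section{Relative extremal projectors}
This section collects the known facts about projectors that we use and fixes the meaning of a total denominator.

Let $K$ be the field of fractions of $U(\h)$.
\begin{definition}
A module $X$ over $K\tp\g$ is called generic if it is locally finite over $\n^+$ and $X=\bigoplus_{\xi\in\h^*}X[\xi]$, where $h\in\h$ acts on $X[\xi]$ by the scalar $h+\xi(h)\in K$.
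Vectors from $X[\xi]$ are said to have weight $\xi$.
\end{definition}
A generic module stays generic after tensoring with a finite dimensional weight module, and after restriction to a reductive subalgebra containing $\h$.
The basic example is the universal Verma module $M=M_\g=\bigl(U(\g)/U(\g)\n^+\bigr)\tp_{U(\h)}K$, of highest weight $0$.
It is faithful over $U(\g)$: an element that kills it kills all complex Verma modules, so it is zero by Theorem \ref{KD} for $\l=\g$.

\begin{lemma}
\label{generic}
A generic module $X$ is a direct sum of irreducible Verma modules. If $x\in X[\xi]$ and $Cx=C_0^\xi x$, with $C_0^\xi$ viewed as a scalar from $K$, then $x$ is singular.
\end{lemma}
\begin{proof}
A finitely generated submodule of $X$ has a finite filtration by highest weight modules.
On a module of highest weight $\xi$, the element $C$ acts by $C_0^\xi$, and these scalars are pairwise distinct.
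Hence the Verma modules are irreducible, and $X$ is the sum of generalized eigenspaces of $C$.
In any subquotient of the generalized eigenspace for $C_0^\xi$, all singular weight vectors have weight $\xi$.
This space therefore has no weights above $\xi$ and is generated by its vectors of weight $\xi$.
\end{proof}
Applied to $\l$, the lemma shows that two operators commuting with $\l$ coincide on a generic $\l$-module as soon as they agree on its $\l$-singular weight vectors.

Let $\Fc(\g)$ be the algebra of formal series of weight zero in PBW monomials from $U(\n^-)U(\n^+)$ with coefficients in $K$.
It acts on generic modules, a coefficient $c$ acting on $X[\xi]$ by $c^\xi$, and this action commutes with $\g$-homomorphisms.
The action on $M$ identifies $\Fc(\g)$ with the algebra of all $K$-linear endomorphisms of $M$ that preserve weights, see \cite{Zh1} and \cite[Theorem 1.2]{CS3}.
Generic Verma modules differ from one another by automorphisms of $K$, so every generic module is a direct sum of copies of $M$ over $U(\g)$ and $\Fc(\g)$.
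Non-zero elements of $Z$ are invertible in $\Fc(\l)\subset\Fc(\g)$, by Lemma \ref{generic}.

An ordering $\al_1,\ldots,\al_m$ of $\Rm^+$ is normal if every root that is a sum of two positive roots stands between them.
Normal orderings are those coming from reduced decompositions of the longest element of the Weyl group, \cite[Proposition 2.1]{CS3}.
In particular, $\al_1,\ldots,\al_s,-\al_{s+1},\ldots,-\al_m$ is a system of positive roots for every $s$.
For $\sigma\in\h^*$ put
$$
\wp_\al[\sigma]=\sum_{n=0}^\infty\frac{1}{n!}\Bigl(\frac{-2}{(\al,\al)}\Bigr)^n f_\al^ne_\al^n\prod_{k=1}^n\frac{1}{\al^\vee+\langle\sigma,\al^\vee\rangle+k}.
$$
The extremal projector $\wp_\g\in\Fc(\g)$ is the projection of $M$ onto $M^{\n^+}$ along $\n^-M$.
\begin{thm}[\cite{AST}]
\label{thm-AST}
For every normal ordering, $\wp_\g=\wp_{\al_1}[\rho]\cdots\wp_{\al_m}[\rho]$.
\end{thm}
\begin{thm}[\cite{CS1}]
One has $M=M^{\uu^+}\op\uu^-M$. The projection $\wp=\wp_{\g,\l}\in\Fc(\g)$ onto the first summand commutes with $\l$ and satisfies $\wp\,\wp_\l=\wp_\g$.
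\end{thm}
The element $\wp$ is the relative extremal projector. It projects every generic module $X$ onto $X^{\uu^+}$ along $\uu^-X$.

A sequence in $\Fc(\g)$ is said to converge if it stabilizes on each weight space of $M$. Series and infinite products are understood in this sense.
We consider formulas built from fractions $d^{-1}a$ with $a\in U(\g)^\l$ and $0\neq d\in Z$; note that $d$ commutes with $a$.
The total denominator of a series is the formal least common multiple of the denominators of its terms.
The total denominator of a product is the formal product of the total denominators of its factors.
These are the conventions under which the formula of Theorem \ref{thm-AST} has total denominator (\ref{D}) for $\l=\h$, cf. \cite[Sections 2.2 and 3.2]{CS3}.
In our notation, $D$ is the product of all $\dt_{\al,k}$ with $\al\in\Rm_\uu$ and $k\geqslant1$.

\section{Hasse diagrams over a Levi subalgebra}
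\label{SecHasse}
Let $I\subset U(\uu^+)$ be a proper left ideal of finite codimension that is stable under the adjoint action of $\l$.
Then $N=U(\uu^+)/I$ is a finite dimensional module over $\l\op\uu^+$.
Fix a decomposition $N=\bigoplus_iN_i$ into irreducible $\l$-modules, with projections $\pi_i$, where $N_0$ is spanned by the class of $1$.
The weights of $N_i$ have positive level for $i\ne0$.

The indices $i$ are the nodes of a Hasse diagram $\Hg(N)$.
Their order $\succ$ is generated by the relations $i\succ j$ for $\pi_i(\uu^+N_j)\neq0$. It is a strict partial order because $\uu^+$ raises the level.
As in \cite{MS}, a route is an arbitrary ordered sequence of nodes.

The left ideal $U(\g)I$ is stable under right multiplication by $\l$. By the PBW theorem, we get a $U(\g)$--$U(\l)$-bimodule and its localization
$$
\Vc=U(\g)/U(\g)I\simeq U(\uu^-)\tp N\tp U(\l),\qquad \hat\Vc=\Vc\tp_Z\hat Z.
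$$
The class of the unit is denoted by $\mathbf 1$. An element $v\in\hat\Vc$ is called invariant if $xv=vx$ for all $x\in\l$.

To a pair of nodes we assign the operator
$$
\phi_{ij}\colon F\tp n\tp u\mapsto\sum_{\al\in\Rm_\uu}Ff_\al\tp\pi_ie_\al\pi_j(n)\tp u
$$
on $\hat\Vc$. These are the entries of a Lax matrix $\phi=\sum_{i,j}\phi_{ij}$, and $\phi_{ij}\neq0$ only if $i\succ j$.
To a node we assign the matrix
$$
\theta_i=\Delta(C_0)-1\tp C_0=C_0(\nu_i)+\sum_bx_b\tp x^b\in\End(N_i)\tp U(\l),
$$
where $\nu_i$ is the highest weight of $N_i$.
On the sub-bimodule $N_i\tp U(\l)$, it is the commutator with $C_0$.
We let $\theta=\sum_i\theta_i\pi_i$ act on the last two tensor factors of $\hat\Vc$.
All $\phi_{ij}$ and $\theta_i$ commute with the adjoint action of $\l$, and $\theta_0=0$.
Since $C$ commutes with $U(\uu^-)$, formula (\ref{Casimir}) gives
\begin{equation}
\label{ABRR}
Cv-vC_0=(\theta+\phi)v,\qquad v\in\hat\Vc.
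\end{equation}

The next statement is a case of Kostant's characteristic identity \cite{Ko}.
\begin{lemma}
\label{char-id}
The polynomial $\chi_i(t)=\prod_{\nu\in\La(N_i)}(t-\eta_\nu)$ has coefficients in $Z$, and $\chi_i(\theta_i)=0$.
For $i\neq0$ the matrix $\theta_i$ is invertible over $\hat U(\l)$, with
$$
\theta_i^{-1}=\frac{1}{\chi_i(0)}\cdot\frac{\chi_i(0)-\chi_i(t)}{t}\Big|_{t=\theta_i}.
$$
\end{lemma}
\begin{proof}
The coefficients belong to $Z$ because $\La(N_i)$ is $W_\l$-stable.
The algebra $\End(N_i)\tp U(\l)$ acts faithfully on $N_i\tp M_\l$, which is a direct sum of Verma modules with highest weights $\nu\in\La(N_i)$.
On such a summand, $\theta_i$ acts by $C_0^\nu-C_0=\eta_\nu$, while $1\tp z$ with $z\in Z$ acts by the scalar $z\in K$.
Hence $\chi_i(\theta_i)=0$. If $i\neq0$, then $0\notin\La(N_i)$ and $\chi_i(0)\neq0$.
\end{proof}

Define an invariant element of $\hat\Vc$ by summation over the routes that start at $0$:
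\begin{equation}
\label{routes}
z_N=\mathbf 1+\sum_{s\geqslant1}(-1)^s\sum_{i_s\succ\ldots\succ i_1\succ0}
\theta_{i_s}^{-1}\phi_{i_si_{s-1}}\cdots\theta_{i_2}^{-1}\phi_{i_2i_1}\,\theta_{i_1}^{-1}\phi_{i_10}\,\mathbf 1.
\end{equation}
Identify $N$ with an $\l$-stable complement to $I$ in $U(\uu^+)$.
Multiplication of the three tensor factors then lifts $z_N$ to an element $\wp_N\in U(\g)^\l\hat Z\subset\Fc(\g)$.

\begin{propn}
\label{route-formula}
Let $X$ be a generic module and $x\in X$ a vector with $Ix=0$. Then $\wp x=\wp_Nx$.
\end{propn}
\begin{proof}
The vectors killed by $I$ form a generic $\l$-module, so we may assume that $x$ is $\l$-singular of weight $\xi$.
The assignment $v\mapsto vx$ is a well defined $\g$-homomorphism $\hat\Vc\to X$, and $\wp_Nx=z_Nx$.

Formula (\ref{routes}) reads $z_N=\sum_{s\geqslant0}(-\theta^{-1}\phi)^s\mathbf 1$. Since $\theta\mathbf 1=0$, we have $(\theta+\phi)z_N=0$.
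Now (\ref{ABRR}) gives $Cz_Nx=z_NC_0x=C_0^\xi z_Nx$.
The vector $z_Nx$ has weight $\xi$, so it is singular by Lemma \ref{generic}.
It is congruent to $x$ modulo $\uu^-X$ and therefore equals $\wp x$.
\end{proof}
For $\l=\h$ the matrices $\theta_i$ are the polynomials $\eta_{\nu_i}$, and we get back the classical route formula of \cite{MS}.

\section{Cancellation of poles}
By Lemma \ref{char-id}, the element $z_N$ has a common denominator that is a product of $\eta_\nu$ with $0\ne\nu\in\La(N)$.
We are going to show that it can be replaced with
\begin{equation}
\label{dN}
d_N=\prod_{\substack{\al\in\Rm_\uu,\ k\geqslant1\\ k\al\in\La(N)}}\dt_{\al,k}.
\end{equation}
This polynomial belongs to $Z$, because $\Rm_\uu$ and $\La(N)$ are $W_\l$-stable.

Consider the generic $\g$-module $X_N=\Vc\tp_{U(\l)}M_\l$. It contains the $U(\g)$-stable lattice
$$
X_N^\circ=\Vc\tp_{U(\l)}U(\l)/U(\l)\l^+\simeq U(\uu^-)\tp N\tp U(\l^-)\tp U(\h),
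$$
which is free over the ring of scalars $U(\h)\subset K$.
The vector $x_N=\mathbf 1\tp1\in X_N^\circ$ is $\l$-singular, has weight $0$, and is killed by $I$.

\begin{lemma}
\label{on-generator}
The vector $d_N\wp x_N$ belongs to $X^\circ_N$.
\end{lemma}
\begin{proof}
Let $q\in U(\h)$ be the least common denominator of the coordinates of $\wp x_N$ in a basis of $X_N^\circ$.
As $x_N$ is $\l$-singular, $\wp x_N=\wp_\g x_N$.
The factors in Theorem \ref{thm-AST} preserve $X_N[0]$, where the denominators of $\wp_\al[\rho]$ act as the scalars $\dt_{\al,1}\cdots\dt_{\al,n}$.
Hence $q$ divides a product of distinct polynomials $\dt_{\al,k}$ with $\al\in\Rm^+$, $k\geqslant1$.

On the other hand, $\wp x_N=z_Nx_N$, so $q$ divides a product of $\eta_\nu$ with $0\neq\nu\in\La(N)$.
By Lemma \ref{linear}, $q$ is square free, and $\dt_{\al,k}$ can divide it only if $k\al\in\La(N)$.
In that case $\al$ has positive level, that is, $\al\in\Rm_\uu$. Thus $q$ divides $d_N$.
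\end{proof}

It remains to pass from one vector to the element $z_N$ itself.
\begin{lemma}
\label{lifting}
If $v\in\hat\Vc$ is invariant and $vx_N\in X^\circ_N$, then $v\in\Vc$.
\end{lemma}
\begin{proof}
By Theorem \ref{KD}, $\Vc$ is a free right $Z$-module.
Write $v=ad^{-1}$ with $a\in\Vc$ and $d\in Z$, so that no prime factor of $d$ divides all coordinates of $a$. The element $a$ is invariant.
Suppose that $d$ has a prime factor $p$, and take any $\mu\in\h^*$ with $p(\mu)=0$.

The vector $ax_N$ is the product of the scalar $d$ and the vector $vx_N\in X_N^\circ$. So it vanishes in the specialization of $X_N^\circ$ at $\mu$, which is
$$
\Vc\tp_{U(\l)}M_\l(\mu)\simeq U(\uu^-)\tp N\tp M_\l(\mu).
$$
In other words, $a\tp1_\mu=0$, where $1_\mu$ is the highest vector. By invariance,
$a\tp u1_\mu=u(a\tp1_\mu)=0$ for all $u\in U(\l)$.
Therefore $a$ lies in $U(\uu^-)\tp N\tp\mathrm{Ann}\,M_\l(\mu)$, and all its coordinates vanish at $\mu$ by Theorem \ref{KD}.
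Every maximal ideal of $Z$ comes from a point of $\h^*$, so these coordinates are divisible by $p$, by the Nullstellensatz.
This contradiction shows that $d$ is a constant.
\end{proof}

\begin{propn}
\label{numerator}
The element $p_N=d_N\wp_N$ belongs to $U(\g)^\l$.
\end{propn}
\begin{proof}
By Proposition \ref{route-formula} and Lemma \ref{on-generator}, the element $v=z_Nd_N$ satisfies the hypothesis of Lemma \ref{lifting}.
\end{proof}

Now decompose the whole of $U(\uu^+)$ into irreducible $\l$-modules. Its Hasse diagram has finitely many nodes on each level.
Denote by
$$
\wp_{(n)}\in U(\uu^-)\,U(\uu^+)\,\hat U(\l)
$$
the sum of the terms of (\ref{routes}) over the routes in this diagram that end on level $n$, with $\wp_{(0)}=1$.

\begin{thm}
\label{thm-series}
For all $\g$ and $\l$, one has $\wp=\sum_{n\geqslant0}\wp_{(n)}$, and
$$
\wp_{(n)}\prod_{\al\in\Rm_\uu}\ \prod_{1\leqslant k\leqslant n/|\al|}\dt_{\al,k}\ \in\ U(\g)^\l .
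$$
Thus $\wp$ is the sum of a series with total denominator $D$, and the Conley--Sepanski conjecture is true.
\end{thm}
\begin{proof}
Take for $I$ the span of the weight vectors of level greater than $n$.
Then $\wp_N=\wp_{(0)}+\ldots+\wp_{(n)}$, and $d_N$ is the displayed product.
A given weight space of $M$ is killed by $I$ once $n$ is large, so the series converges to $\wp$ by Proposition \ref{route-formula}.
The second assertion follows from Proposition \ref{numerator} for $n$ and $n-1$.
\end{proof}

\section{Shifted projectors}
For a character $\tau$ of $\l$, apply the automorphism $u\mapsto u^\tau$ to the right factor $\hat U(\l)$ of every term $\wp_{(n)}$.
In (\ref{routes}), this replaces $\theta_i$ with $\theta_i+(\tau,\nu_i)$. We obtain the series
\begin{equation}
\label{shifted}
\wp(\tau)=\wp_{\g,\l}(\tau)=1+\sum_{s\geqslant1}(-1)^s\sum_{i_s\succ\ldots\succ i_1\succ0}
\frac{1}{\theta_{i_s}+(\tau,\nu_{i_s})}\,\phi_{i_si_{s-1}}\cdots\frac{1}{\theta_{i_1}+(\tau,\nu_{i_1})}\,\phi_{i_10}\,\mathbf 1
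\end{equation}
over the routes in the diagram of $U(\uu^+)$, the tensor factors being multiplied as before.
It converges in $\Fc(\g)$, because only finitely many of its terms are non-zero on a given weight space of $M$.
It commutes with $\l$, and its total denominator is $D^\tau$ by Theorem \ref{thm-series}.
Since $\wp\,\uu^-=0$, we have
\begin{equation}
\label{absorb}
\wp(0)=\wp,\qquad \wp\,\wp(\tau)=\wp.
\end{equation}

\begin{lemma}
\label{matrix-element}
Let $\tau\in\Pp$ and $y\in M$. Then $\wp(\tau)y=(\id\tp v_\tau^*)\bigl(\wp\,(y\tp v_\tau)\bigr)$, where $\wp$ acts on $M\tp V_\tau$.
\end{lemma}
\begin{proof}
For $u\in\hat U(\l)$, $E\in U(\uu^+)$ and $F\in U(\uu^-)$ we have
$$
u(y\tp v_\tau)=u^\tau y\tp v_\tau,\qquad E(y\tp v_\tau)=Ey\tp v_\tau,\qquad(\id\tp v^*_\tau)\circ F=F\circ(\id\tp v^*_\tau).
$$
Apply these equalities to each term of the series in Theorem \ref{thm-series}.
\end{proof}

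For $\l=\h$, the following relation is known in the theory of dynamical twists and contravariant forms, cf. \cite{EV,K,M2}. We give a direct proof.
\begin{propn}
\label{shifted-AST}
For $\tau\in\Pp$ and every normal ordering of $\Rm^+$,
$$
\wp(\tau)\,\wp_\l=\wp_{\al_1}[\rho+\tau]\cdots\wp_{\al_m}[\rho+\tau].
$$
\end{propn}
\begin{proof}
Write $v=v_\tau$ and $v^*=v^*_\tau$. As $[\l,\l]$ kills $v$, we have $\wp_\l(y\tp v)=\wp_\l y\tp v$.
By Lemma \ref{matrix-element}, the left-hand side takes $y\in M$ to $(\id\tp v^*)\bigl(\wp_\g(y\tp v)\bigr)$.

For $0\leqslant s\leqslant m$, let $\n_s$ be the nilpotent subalgebra with the roots $\al_1,\ldots,\al_s,-\al_{s+1},\ldots,-\al_m$, and put
$$
L_s=\{w\in V_\tau\mid v^*(U(\n_s)w)=0\}.
$$
This subspace is stable under $\h$ and $\n_s$.
By the PBW theorem, it is the common kernel of the functionals $v^*e_{\al_1}^{k_1}\cdots e_{\al_s}^{k_s}$. Hence $L_s\subset L_{s-1}$ and $L_0=\ker v^*$.
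Since $e_{\al_s}\in\n_s$ and $f_{\al_s}\in\n_{s-1}$, we conclude that
$$
\wp_{\al_s}[\rho]\,(M\tp L_s)\subset M\tp L_{s-1}.
$$
Furthermore, $\tau$ is not a weight of $\n_{s-1}U(\n_{s-1})v$, because the roots of $\n_{s-1}$ form a positive system.
Thus $f_{\al_s}^kv\in L_{s-1}$ for $k\geqslant1$, and
$$
\wp_{\al_s}[\rho]\,(y\tp v)\equiv\bigl(\wp_{\al_s}[\rho+\tau]y\bigr)\tp v\mod M\tp L_{s-1},\qquad y\in M.
$$
Apply the factors of Theorem \ref{thm-AST} to $y\tp v$ one by one, starting from $s=m$.
By the last two formulas, the result is congruent to $\bigl(\wp_{\al_1}[\rho+\tau]\cdots\wp_{\al_m}[\rho+\tau]y\bigr)\tp v$ modulo $M\tp\ker v^*$.
\end{proof}

\section{Construction of the finite product}
Call two roots from $\Rm_\uu$ equivalent if their restrictions to $\cc$ are proportional. The equivalence classes $\Rm_1,\ldots,\Rm_r$ will be called rays.
The roots of a ray $\Rm_j$ vanish on a common hyperplane in $\cc$. Let $\m_j$ be the centralizer of that hyperplane in $\g$.
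It is a reductive subalgebra with positive roots $\Rm_j\cup\Rm_\l^+$, and $\l$ is a maximal standard Levi subalgebra of $\m_j$.
Put
$$
\sigma_j=\rho-\rho_{\m_j}.
$$
On a simple coroot of $\m_j$, the weight $\rho_{\m_j}$ takes the value $1$, and $\rho$ takes a positive integer value, which is $1$ for simple coroots of $\l$.
Therefore $\sigma_j$ belongs to the set $\Pp$ of the pair $(\m_j,\l)$.

\begin{definition}
An ordering $\Rm_1,\ldots,\Rm_r$ of the rays is normal if for each $j$ there is $T_j\in\cc$ on which the roots from $\Rm_1,\ldots,\Rm_j$ are negative and the roots from $\Rm_{j+1},\ldots,\Rm_r$ are positive.
\end{definition}
Such orderings exist. In the real form of $\cc\cap[\g,\g]$, take a generic segment from the chamber where $\Rm_\uu$ is positive to the opposite chamber, and list the hyperplanes in the order in which it crosses them.

\begin{lemma}
\label{refine}
A normal ordering of the rays can be refined to a normal ordering of $\Rm^+$ in which $\Rm_1,\ldots,\Rm_r,\Rm_\l^+$ are consecutive segments.
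\end{lemma}
\begin{proof}
Add to $T_j$ a small element of $\h$ on which all of $\Rm^+$ is positive.
The positive roots that are negative on the sum are those from $\Rm_1\cup\ldots\cup\Rm_j$. So this union is the inversion set of an element of the Weyl group.
Nested inversion sets form a chain in the weak order, and such a chain extends to a reduced decomposition of the longest element, \cite[Section 3.1]{BB}.
\end{proof}

\begin{thm}
\label{thm-finite}
For every normal ordering of the rays,
\begin{equation}
\label{finite-product}
\wp_{\g,\l}=\wp_{\m_1,\l}(\sigma_1)\,\wp_{\m_2,\l}(\sigma_2)\cdots\wp_{\m_r,\l}(\sigma_r).
\end{equation}
The $j$-th factor is the series (\ref{shifted}) for the pair $(\m_j,\l)$. It belongs to $\Fc(\m_j)$, commutes with $\l$, and has total denominator $\prod_{k\geqslant1}\prod_{\al\in\Rm_j}\dt_{\al,k}$.
The total denominator of (\ref{finite-product}) is $D$.
\end{thm}
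\begin{proof}
Refine the ordering as in Lemma \ref{refine}. Put $Q_j=\wp_{\m_j,\l}(\sigma_j)$, and let $B_j$ be the ordered product of $\wp_\al[\rho]$ over $\al\in\Rm_j$.
The induced orderings of $\Rm_\l^+$ and of $\Rm_j\cup\Rm^+_\l$ are normal.
As $\rho$ and $\rho_\l$ agree on the coroots of $\l$, the product of $\wp_\al[\rho]$ over $\Rm^+_\l$ is $\wp_\l$. Thus Theorem \ref{thm-AST} reads
$\wp_\g=B_1\cdots B_r\wp_\l$.

Proposition \ref{shifted-AST} for $(\m_j,\l)$ and $\tau=\sigma_j$ gives $Q_j\wp_\l=B_j\wp_\l$, because $\rho_{\m_j}+\sigma_j=\rho$.
The element $Q_j$ commutes with $\l$ and hence with $\wp_\l$, so $B_j\wp_\l=\wp_\l Q_j$. Moving $\wp_\l$ to the left, we find
$$
\wp\,\wp_\l=B_1\cdots B_r\wp_\l=\wp_\l\, Q_1\cdots Q_r=Q_1\cdots Q_r\,\wp_\l.
$$
The operators $\wp$ and $Q_1\cdots Q_r$ commute with $\l$ and agree on the $\l$-singular vectors of $M$. Therefore they are equal.

By Theorem \ref{thm-series} for $(\m_j,\l)$, the total denominator of $Q_j$ is the product of
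$\langle\mu+\sigma_j+\rho_{\m_j},\al^\vee\rangle+k=\dt_{\al,k}(\mu)$ over $\al\in\Rm_j$ and $k\geqslant1$.
\end{proof}

\begin{remark}
For $\g=\mathfrak{sl}(n)$, the rays correspond to pairs of diagonal blocks of $\l$.
If $\l\subset\mathfrak{sl}(4)$ has blocks $\{1,2\},\{3\},\{4\}$, then the middle factor of (\ref{finite-product}) is the element $Q^{12}_{124}$, whose existence and uniqueness were proved in \cite{CS3}.
The case left aside there is $\l\subset\mathfrak{sl}(5)$ with blocks $\{1,2\},\{3\},\{4,5\}$. In the notation of \cite{CS3}, we get
$P_{12345}^{12,45}=P_{123}^{12}\,P_{1245}^{12,45}(\sigma)\,P_{345}^{45}$, where $\sigma$ equals $1$ on the coroot of $\ve_2-\ve_4$.
\end{remark}

\section{Construction of the infinite product}
In this section we apply the route formula to the Hasse diagram of a finite dimensional $\g$-module.

Let $\varpi\in\Pp$. The functional $v^*_\varpi$ is a lowest vector of the dual module $V_\varpi^*$ and generates it over $U(\uu^+)$.
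Its annihilator $I_\varpi\subset U(\uu^+)$ is an ideal of the type considered in Section \ref{SecHasse}.
The module $N=U(\uu^+)/I_\varpi$ is $V_\varpi^*$ with all weights shifted by $\varpi$.
The $\al$-string through the lowest weight shows that $k\al\in\La(N)$ if and only if $0\leqslant k\leqslant\langle\varpi,\al^\vee\rangle$.
We write $p_\varpi\in U(\g)^\l$ and $d_\varpi$ for the corresponding $p_N$ and $d_N$, so that
\begin{equation}
\label{d-varpi}
d_\varpi=\prod_{\al\in\Rm_\uu}\ \prod_{k=1}^{\langle\varpi,\al^\vee\rangle}\dt_{\al,k}.
\end{equation}

Let $\tau\in\Pp$ be another weight, and put $\lambda=\tau+\varpi$.
Choose $\l$-stable subspaces of $U(\uu^-)$ and $U(\uu^+)$ that are mapped isomorphically onto $V_\lambda$ and $V_\lambda^*$ by $F\mapsto Fv_\lambda$ and $E\mapsto v_\lambda^*\circ E$, respectively.
The pairing $v_\lambda^*(EFv_\lambda)$ between them is non-degenerate and $\l$-invariant.
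If $\{F_b\}$ and $\{E_b\}$ are dual bases, then the tensor $\sum_b\gamma(E_b)\tp F_b$ is $\l$-invariant.
Writing $\Delta(p_\varpi)=\sum p'\tp p''$, define
\begin{equation}
\label{a-def}
a_\varpi(\tau)=\sum_b\sum v_\tau^*(p''F_bv_\tau)\;p'\gamma(E_b).
\end{equation}
This is a finite sum. It belongs to $U(\g)^\l$, because the functional $u\mapsto v_\tau^*(uv_\tau)$ on $U(\g)$ is invariant under the adjoint action of $\l$.

\begin{propn}
\label{difference}
For all $\tau,\varpi\in\Pp$,
$$
\wp(\tau)=\frac{a_\varpi(\tau)}{d_\varpi^\tau}\;\wp(\tau+\varpi).
$$
\end{propn}
\begin{proof}
Take $y\in M$ and put $w=\wp\,(y\tp v_\lambda)\in M\tp V_\lambda$.
This vector is $\uu^+$-invariant, so $(1\tp E)w=(\gamma(E)\tp1)w$ for all $E\in U(\uu^+)$.
Take $E=E_b$ and apply $\id\tp v^*_\lambda$. By Lemma \ref{matrix-element}, this determines the component of $w$ at $F_bv_\lambda$:
$$
w=\sum_b\gamma(E_b)\,\wp(\lambda)y\tp F_bv_\lambda.
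$$

The embedding $V_\lambda\subset V_\tau\tp V_\varpi$ gives a $\g$-homomorphism $\Psi\colon V_\lambda\tp V_\varpi^*\to V_\tau$ with $\Psi(v_\lambda\tp v^*_\varpi)=v_\tau$.
As $\uu^-$ kills $v_\varpi^*$, the map $x\mapsto(\id\tp\Psi)(x\tp v_\varpi^*)$ from $M\tp V_\lambda$ to $M\tp V_\tau$ commutes with $\uu^-$. It sends $w$ to
$$
w'=\sum_b\gamma(E_b)\,\wp(\lambda)y\tp F_bv_\tau .
$$
Since $w\equiv y\tp v_\lambda$ modulo the image of $\uu^-$, we have $w'\equiv y\tp v_\tau$ modulo the image of $\uu^-$.
Moreover, $E(w\tp v^*_\varpi)=w\tp Ev^*_\varpi$ for $E\in U(\uu^+)$, and therefore $I_\varpi w'=0$.
Propositions \ref{route-formula} and \ref{numerator} now give
$$
d_\varpi\,\wp\,(y\tp v_\tau)=d_\varpi\,\wp\,w'=p_\varpi w'.
$$
Apply $\id\tp v^*_\tau$, which intertwines the action of $u\in U(\l)$ on $M\tp V_\tau$ with the action of $u^\tau$ on $M$.
On the left we obtain $d_\varpi^\tau\wp(\tau)y$, by Lemma \ref{matrix-element}. On the right we obtain $a_\varpi(\tau)\wp(\lambda)y$, by (\ref{a-def}).
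\end{proof}

Choose a sequence $\varpi_1,\varpi_2,\ldots\in\Pp$ whose partial sums $\tau_n=\varpi_1+\ldots+\varpi_n$ satisfy $\langle\tau_n,\al^\vee\rangle\to\infty$ for all $\al\in\Rm_\uu$, and put $\tau_0=0$.
For instance, one may run cyclically through the fundamental weights of the simple roots outside $\l$.

\begin{thm}
\label{thm-infinite}
Put $a_n=a_{\varpi_n}(\tau_{n-1})\in U(\g)^\l$ and
$$
d_n=\prod_{\al\in\Rm_\uu}\ \prod_{\langle\tau_{n-1},\al^\vee\rangle<k\leqslant\langle\tau_n,\al^\vee\rangle}\dt_{\al,k}\in Z.
$$
Then
$$
\wp=\frac{a_1}{d_1}\cdot\frac{a_2}{d_2}\cdot\frac{a_3}{d_3}\cdots,
$$
and the total denominator of this product is $d_1d_2d_3\cdots=D$.
\end{thm}
\begin{proof}
The assertion about the denominator is immediate.
By (\ref{d-varpi}), $d_n$ is the shift of $d_{\varpi_n}$ by $\tau_{n-1}$.
Let $\Pi_n$ be the product of the first $n$ factors. Proposition \ref{difference} and (\ref{absorb}) give
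$$
\Pi_n\,\wp(\tau_n)=\wp=\wp\,\wp(\tau_n).
$$
Each weight space $M[\xi]$ is finite dimensional over $K$. So it suffices to show that $\wp(\tau_n)$ is injective on $M[\xi]$ for large $n$.

Use a normal ordering that ends with $\Rm^+_\l$.
By Proposition \ref{shifted-AST}, $\wp(\tau_n)$ acts on $\l$-singular vectors as the product of $\wp_\al[\rho+\tau_n]$ over $\al\in\Rm_\uu$.
On a fixed weight space, the determinant of such a factor is a rational function of $\langle\tau_n,\al^\vee\rangle$ over $K$ with value $1$ at infinity.
Hence it is non-zero for large $n$.
There are finitely many weights $\xi'\geqslant\xi$ in $M$, so for large $n$ the kernel of $\wp(\tau_n)$ contains no non-zero $\l$-singular vector of such a weight.
This kernel is an $\l$-submodule, and therefore it meets $M[\xi]$ trivially.
\end{proof}

\begin{remark}
Let $\g=\mathfrak{sl}(2)$ with the standard basis $e,h,f$, let $\l=\h$, and identify weights with their values on $h$. For $\varpi=1$ we find
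$$
p_\varpi=h+2-fe,\qquad a_\varpi(\tau)=h+\tau+2-\frac{fe}{\tau+1}.
$$
Theorem \ref{thm-infinite} becomes the known product $\prod_{n\geqslant1}\bigl(1-\frac{fe}{n(h+n+1)}\bigr)$, see \cite{Zh2}.
Proposition \ref{difference} becomes the recursion behind the telescopic product for $\wp_\al[\sigma]$ in \cite[Theorem 15]{CS2}.
Applied to the pairs $(\m_j,\l)$, it extends that recursion to all factors of (\ref{finite-product}).
\end{remark}

\section{Central factors for $\g=\mathfrak{so}(5)$}
The infinite products of \cite{Zh2,CS1,CS2} have numerators in the commutative algebra $Z(\g)Z$, where $Z(\g)$ is the center of $U(\g)$.
Theorem \ref{thm-infinite} uses the larger algebra $U(\g)^\l$, and we do not claim that its factors commute.
Here we show that the smaller algebra is not sufficient.

Let $\g=\mathfrak{so}(5)$ with simple roots $\ve_1-\ve_2$ and $\ve_2$, and let $\l$ have the simple root $\ve_1-\ve_2$. Then $\Rm_\uu=\{\ve_1,\ve_2,\ve_1+\ve_2\}$.
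In the coordinates $x=(x_1,x_2)$ of $\mu+\rho$, the Weyl group $W$ of $\g$ acts by signed permutations.
The prime factors of $D$ in $Z$ are
$$
S_k=(2x_1+k)(2x_2+k),\qquad T_k=x_1+x_2+k,\qquad k\geqslant1,
$$
and each occurs once.
Take $\varpi_n=\frac12(\ve_1+\ve_2)$ for all $n$. The Hasse diagram is then a chain of three nodes, coming from the spin module, and Theorem \ref{thm-infinite} gives a product with $d_n=S_nT_n$.

\begin{thm}
\label{thm-so5}
For this pair $(\g,\l)$, there is no factorization $\wp=\prod_{n\geqslant1}d_n^{-1}a_n$ with $a_n\in Z(\g)Z$ and $d_n\in Z$ whose total denominator is $D$.
\end{thm}
\begin{proof}
Suppose there is one. Up to a constant, each $d_n$ is a finite product of some $S_k$ and $T_k$, and none of them divides two different $d_n$.

The Harish-Chandra isomorphisms represent $a_n$ by a polynomial $a_n(y,x)$ that is $W$-invariant in $y$.
On an $\l$-singular vector from $M[-\nu]$, the element $a_n$ acts by the scalar $a_n(x+\nu,x)$ and $d_n$ acts by $d_n(x)$.
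Here $x\in K^2$ is the $\rho$-shifted eigenvalue of $\h$ on that vector, and its coordinates are algebraically independent over $\C$.
Since $M\simeq U(\uu^-)\tp M_\l$ over $\l$, such non-zero vectors exist for all $\nu\in\Z_{\geqslant0}\ve_1+\Z_{\geqslant0}\ve_2$.

For $\nu=0$ the partial products stabilize at $1$. After merging finitely many initial factors into one, we may assume that $a_n(x,x)=d_n(x)$ for all $n$.
For $\nu\neq0$ they stabilize at $0$, so there is an index $n=n(\nu)$ for which the polynomial $a_n(x+\nu,x)$ is zero.
If a point $x\in\C^2$ satisfies $x+\nu\in Wx$, then for this index
$$
d_n(x)=a_n(x,x)=a_n(x+\nu,x)=0.
$$

Take $\nu=k\ve_1+2\ve_2$ with odd $k\geqslant3$. The table lists three such points, together with all prime factors of $D$ that vanish at them.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
x & x+\nu & \mbox{vanishing factors}\\
\hline
(-\frac k2,\,-1) & (\frac k2,\,1) & S_k,\ S_2\\
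(-\frac{k+2}2,\,\frac{k-2}2) & (\frac{k-2}2,\,\frac{k+2}2) & S_{k+2},\ T_2\\
(-\frac{k-2}2,\,-\frac{k+2}2) & (\frac{k+2}2,\,-\frac{k-2}2) & S_{k-2},\ S_{k+2},\ T_k
\end{array}
$$
Thus $d_{n(\nu)}$ is divisible by a factor from each row.
At most two of the $d_n$ are divisible by $S_2$ or $T_2$, and they have finitely many prime factors.
By the third row, $d_{n(\nu)}$ is not one of them when $k$ is large.
The first two rows then show that $d_{n(\nu)}$ is divisible by $S_kS_{k+2}$.

So $S_k$ and $S_{k+2}$ divide the same $d_n$ for all large odd $k$.
It follows that a single $d_n$ has infinitely many prime factors, which is impossible.
\end{proof}

\end{document}
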